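\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}

\title{ISS Lyapunov strictification via Fourier series on a triangle
for a Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article concerns a Korteweg-de Vries (KdV) equation on an interval of
noncritical length, with a distributed and a boundary disturbance. Balogoun,
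Marx and Astolfi used a backstepping observer to show that its energy can be
completed into an ISS Lyapunov functional. We give a short and elementary proof
of their theorem. The functional is a weighted energy plus a quadratic form whose
kernel is a trigonometric polynomial. The kernel is obtained from a Helmholtz
equation on an equilateral triangle by dividing Fourier coefficients, and the
critical lengths are those for which a denominator vanishes. No observer,
observability inequality or prior stability result is used.
\end{abstract}

\noindent\textbf{Key words.} Input-to-state stability, Korteweg-de Vries
equation, strict Lyapunov functional, critical lengths, multiplier method.

\section{Introduction}

We are interested in the \emph{input-to-state stability} (ISS) of the KdV equation
\begin{equation}\label{nonlin}
\left\{
\begin{array}{l}
w_t+w_x+w_{xxx}+ww_x=d_1(t,x),\\
w(t,0)=w(t,L)=0,\quad w_x(t,L)=d_2(t),\\
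w(0,x)=w_0(x),
\end{array}\right.
\end{equation}
and of its linearization
\begin{equation}\label{lin}
\left\{
\begin{array}{l}
w_t+w_x+w_{xxx}=d_1(t,x),\\
w(t,0)=w(t,L)=0,\quad w_x(t,L)=d_2(t),\\
w(0,x)=w_0(x),
\end{array}\right.
\end{equation}
where $(t,x)\in\RR_+\times[0,L]$ and $d_1,d_2$ are disturbances. When
$d_1=d_2=0$, the energy $E(w):=\int_0^Lw^2\,dx$ satisfies $\dot E=-w_x(t,0)^2$.
It is thus only a \emph{weak} Lyapunov functional: its dissipation does not
control the state. By the work of Rosier \cite{rosier}, the undisturbed linear
equation is nevertheless exponentially stable if and only if $L$ lies outside the
set of critical lengths
\[
\cN:=\Big\{2\pi\sqrt{\tfrac{m^2+mn+n^2}{3}}\;:\;m,n\in\{1,2,\dots\}\Big\}.
\]
Balogoun, Marx and Astolfi \cite[Theorem 2.3]{bma} proved that, for $L\notin\cN$,
one can add a quadratic term to $E$ and obtain a strict ISS Lyapunov functional,
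globally for \eqref{lin} and locally for \eqref{nonlin}. Their design of an
integral controller rests on this result.

The known routes to such a functional start from a substantial theorem about the
linear equation. The proof in \cite{bma} follows the observer-based
strictification of Praly \cite{praly}. It takes from Coron and L\"u \cite{cl} the
existence of a kernel solving a third-order equation with a Dirac source, the
invertibility of the associated Fredholm transformation, and the estimate of the
transformed nonlinearity. There are also abstract constructions for linear
systems, see Marx \cite{marx} and Mironchenko and Schwenninger \cite{ms}. They
take exponential stability or exact observability as a hypothesis, and boundary
inputs require further conditions. For KdV that hypothesis is Rosier's theorem,
which is proved by compactness-uniqueness and complex analysis. Constructive
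versions of it are due to Krieger and Xiang \cite{kx} and to Niu and Xiang
\cite{nx}. On short intervals, on the other hand, an elementary argument is
available. The multiplier $xw$, which goes back to Kato \cite{kato} and is used in
\cite{rosier}, makes the energy strict when $L<\sqrt3\,\pi$; see, e.g., Baudouin,
Cr\'epeau and Valein \cite{bcv}.

The contribution of this article is to extend the elementary argument to every
$L\notin\cN$. Here is the idea. We add to the weighted energy a term
$\iint K(x,y)w(x)w(y)\,dx\,dy$. Its time derivative involves the third-order
operator familiar from the kernel equations of \cite{bma,cl}, and this operator
factorizes:
\begin{equation}\label{factor}
\partial_x+\partial_x^3+\partial_y+\partial_y^3=\cH\,(\partial_x+\partial_y),
\qquad
\cH:=1+\partial_x^2-\partial_x\partial_y+\partial_y^2 .
\end{equation}
In the coordinates $(x+\frac12y,\frac{\sqrt3}2y)$, the operator $\cH$ becomes
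$1+\frac34\Delta$ and the square $(0,L)^2$ becomes a union of two equilateral
triangles. By Lam\'e's formula, the Dirichlet eigenvalues of $-\frac34\Delta$ on
each of them are the numbers $\frac{4\pi^2}{3L^2}(m^2+mn+n^2)$ with $m,n\ge1$.
Hence $L\notin\cN$ means exactly that $\cH$ is invertible on the triangle, and $K$
can be written down by Fourier series.

We do not know of an earlier use of this link between $\cN$ and the triangle. The
reflection argument that leads to Lam\'e's formula is classical
\cite{mccartin,pinsky,prager}, and we include the part of it that we need. The
last step of the proof, in which the energy absorbs the trace $w_x(t,0)$, is the
strictification step of \cite{bma,praly}. The Lyapunov inequality is obtained from
integration by parts and elementary Fourier analysis alone. The only quoted result
on KdV is linear well-posedness, which holds for every $L$ and serves to pass from
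classical to mild solutions.

The theorem is stated in Section~\ref{sec:statement}. The multiplier is designed
in Section~\ref{sec:mult}, and Section~\ref{sec:proof} deduces the theorem from
it. Section~\ref{sec:con} contains some final comments.

\medskip
\noindent\textbf{Notation:} States and disturbances are real-valued. We write
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of
$L^2(0,L)$, and also $\|\cdot\|$ for the operator norm. We set
$\|w\|_{H^1}^2:=\|w\|^2+\|w'\|^2$ and $\Omega:=(0,L)^2$. Double integrals are over
$\Omega$. Finally,
\[
\cD:=H^3(0,L)\cap H^1_0(0,L),\qquad Aw:=-w'-w'''\quad(w\in\cD).
\]
No condition is imposed on $w'(0)$ or $w'(L)$ in $\cD$.

\section{An ISS Lyapunov functional for noncritical lengths}\label{sec:statement}

We first fix the notions of solution. A solution on $[0,T]$ is \emph{classical} if
it belongs to $C([0,T];\cD)\cap C^1([0,T];L^2(0,L))$. For any $L>0$, system
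\eqref{lin} has a unique classical solution when $w_0,d_1,d_2$ are smooth and
compactly supported in $(0,L)$, $(0,T)\times(0,L)$ and $(0,T)$, respectively. The
map $(w_0,d_1,d_2)\mapsto w$ extends to a bounded linear map
\begin{equation}\label{wp}
L^2(0,L)\times L^1(0,T;L^2(0,L))\times L^2(0,T)\longrightarrow X_T,
\end{equation}
where $X_T:=C([0,T];L^2(0,L))\cap L^2(0,T;H^1_0(0,L))$; see
\cite[Sections 3 and 4]{rosier}. Its values are the \emph{mild} solutions of
\eqref{lin}. If $w\in X_T$, then $ww_x\in L^1(0,T;L^2(0,L))$. A mild solution of
\eqref{nonlin} is a function $w\in X_T$ that solves \eqref{lin} with $d_1-ww_x$ in
place of $d_1$. From now on, $d_1\in L^2(0,T;L^2(0,L))$ and $d_2\in L^2(0,T)$.

The next definition is that of \cite[Definition 2.2]{bma}.

\begin{definition}\label{def}
A functional $V:L^2(0,L)\to\RR$ is an \emph{exponentially ISS Lyapunov functional}
for \eqref{nonlin} or \eqref{lin} if there are positive constants
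$\underline\alpha,\bar\alpha,\alpha,\sigma_1,\sigma_2$ such that
\begin{equation}\label{sandwich}
\underline\alpha\|w\|^2\le V(w)\le\bar\alpha\|w\|^2\qquad\text{for all }w\in L^2(0,L),
\end{equation}
and, along the solutions of the system,
\begin{equation}\label{iss}
\dot V(w)\le-\alpha\|w\|^2+\sigma_1\|d_1\|^2+\sigma_2|d_2|^2 .
\end{equation}
It is a \emph{locally} exponentially ISS Lyapunov functional if, for some
$\delta>0$, inequality \eqref{iss} is required only when
$\|w\|+\|d_1\|+|d_2|\le3\delta$.
\end{definition}

For classical solutions, \eqref{iss} is meant at each time. For mild solutions, it
is meant after integration over any time interval (in the local case, any interval
on which the smallness condition holds). We can now state the main result.

\begin{theorem}[{\cite[Theorem 2.3]{bma}}]\label{main}
Let $L\notin\cN$. There is a bounded linear operator $\Pi$ on $L^2(0,L)$, with
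bounded inverse, such that $V:=E+W$, where $W(w):=\|\Pi w\|^2$, is
\begin{enumerate}
\item[(a)] an exponentially ISS Lyapunov functional for \eqref{lin};
\item[(b)] a locally exponentially ISS Lyapunov functional for \eqref{nonlin}.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:proof}. It produces
\[
W(w)=\int_0^L(1+\varepsilon x)\,w(x)^2\,dx+\varepsilon\iint K(x,y)\,w(x)w(y)\,dx\,dy,
\]
with $K$ the trigonometric polynomial \eqref{K} and $\varepsilon$ as in
\eqref{eps}. It also gives a little more than is stated: \eqref{iss} holds with
$\|w\|_{H^1}^2$ in place of $\|w\|^2$, and in item (b) only $\|w\|$ has to be
small. The following robustness property, which contains
\cite[Corollary 2.4]{bma}, is then immediate.

\begin{corollary}\label{cor}
Let $L\notin\cN$. If $a,b\in L^\infty(0,L)$ and $\|a\|_\infty+\|b\|_\infty$ is
small enough, then items (a) and (b) remain true, with the same $V$, when
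$a(x)w+b(x)w_x$ is added to the right-hand side of the equations.
\end{corollary}

\section{Multiplier design for a linear KdV equation}\label{sec:mult}

For $w\in\cD$, integration by parts gives the two usual identities
\begin{align}
2\langle w,Aw\rangle&=2\int_0^Lw'w''\,dx=w'(L)^2-w'(0)^2,\label{energy}\\
2\langle xw,Aw\rangle&=\|w\|^2+2\int_0^L(w+xw')w''\,dx
=\|w\|^2-3\|w'\|^2+Lw'(L)^2.\label{kato}
\end{align}
The harmful term is $\|w\|^2$ in \eqref{kato}. In this section we reverse its sign
by adding an integral operator to the multiplier $xw$.

\begin{theorem}\label{mult}
Let $L\notin\cN$. There are a bounded self-adjoint operator $B$ on $L^2(0,L)$ and a
constant $c>0$ such that
\begin{equation}\label{Bineq}
2\langle Bw,Aw\rangle\le-\tfrac14\|w\|_{H^1}^2+c\,\big(w'(0)^2+w'(L)^2\big)
\qquad\text{for all }w\in\cD.
\end{equation}
\end{theorem}

\begin{proof}
Let $\cH$ be as in \eqref{factor}, and set
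\[
F(x,y):=\tfrac12(L-x-y)\,e^{-|x-y|}.
\]
This function is Lipschitz on $\Omega$, and it is chosen so that
\begin{equation}\label{F}
F(L-y,L-x)=-F(x,y),\qquad F_x+F_y=-e^{-|x-y|}.
\end{equation}
In the first step we find a real trigonometric polynomial $K$ such that
\begin{equation}\label{kernel}
K=0\ \text{ on }\partial\Omega,\qquad \|\cH K-F\|_{L^2(\Omega)}\le\tfrac12 .
\end{equation}
In the second step we build $B$ from $K$.

\medskip
\noindent\emph{Step 1: the kernel.}
The lines $x=jL$, $y=jL$ and $x+y=jL$, $j\in\ZZ$, tile the plane by triangles. The
tiling is preserved by the reflections
\begin{equation}\label{refl}
(x,y)\ \longmapsto\ (2jL-x,\;x+y-jL),\quad(x+y-jL,\;2jL-y),\quad(jL-y,\;jL-x),
\end{equation}
which fix these three lines, respectively. Call a function \emph{odd} if each of
the maps \eqref{refl} changes its sign.

We extend $F$ by reflection from the tile $\cT:=\{x>0,\ y>0,\ x+y<L\}$ to a bounded
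odd function $\widetilde F$. To see that this is possible, label the vertex
$(mL,nL)$ by $m-n$ modulo $3$. Each tile has three distinct labels, and the maps
\eqref{refl} preserve labels. On a tile $S$, put
$\widetilde F:=(\det g_S)\,F\circ g_S$, where $g_S$ is the label-preserving affine
map of $S$ onto $\cT$. For any map $R$ in \eqref{refl} we have
$g_{R(S)}=g_S\circ R$ and $\det R=-1$, so $\widetilde F$ is odd. By the first
identity in \eqref{F}, $\widetilde F=F$ almost everywhere on the whole of $\Omega$.

Composing the maps \eqref{refl} with $j=0$ and $j=1$ shows that $\widetilde F$ has
the periods $(2L,-L)$ and $(-L,2L)$. It therefore has a Fourier expansion,
convergent in $L^2_{\rm loc}(\RR^2)$,
\[
\widetilde F=\sum_{k,l\in\ZZ}f_{k,l}\,e_{k,l},\qquad
e_{k,l}(x,y):=\exp\Big(\frac{2\pi i}{3L}\big((2k+l)x+(k+2l)y\big)\Big).
\]
Differentiating, we find
\[
\cH e_{k,l}=(1-\lambda_{k,l})\,e_{k,l},\qquad
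\lambda_{k,l}:=\frac{4\pi^2}{3L^2}\,(k^2+kl+l^2).
\]
Whatever $j$ is, composition with the three maps \eqref{refl} turns $e_{k,l}$ into
$e_{-k,k+l}$, $e_{k+l,-l}$ and $e_{-l,-k}$, respectively. These three changes of
index are involutions and preserve $k^2+kl+l^2$. A Fourier series is thus odd if
and only if its coefficients satisfy
\begin{equation}\label{odd}
f_{k,l}=-f_{-k,k+l}=-f_{k+l,-l}=-f_{-l,-k}.
\end{equation}
In particular, $f_{k,l}=0$ when $kl(k+l)=0$. When $kl(k+l)\ne0$, two of the
integers $k$, $l$, $-k-l$ have the same sign. If $m,n\ge1$ are their absolute
values, then
\[
k^2+kl+l^2=\tfrac12\big(k^2+l^2+(k+l)^2\big)=m^2+mn+n^2,
\]
and so $\lambda_{k,l}\neq1$ because $L\notin\cN$. This is the only use of the
hypothesis on $L$. We may now define
\begin{equation}\label{K}
K:=\sum_{\substack{kl(k+l)\ne0\\ k^2+kl+l^2\le N}}
\frac{f_{k,l}}{1-\lambda_{k,l}}\;e_{k,l}.
\end{equation}
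This finite sum is real, since $f_{-k,-l}=\overline{f_{k,l}}$. Its coefficients
satisfy \eqref{odd}, so it is odd and vanishes on every line of the tiling, hence
on $\partial\Omega$. Finally, $\cH K$ is a partial sum of the Fourier series of
$\widetilde F$. Thus \eqref{kernel} holds for $N$ large enough.

\medskip
\noindent\emph{Step 2: the estimate.}
Define the bounded self-adjoint operators
\[
(\cK w)(x):=\tfrac12\int_0^L\big(K(x,y)+K(y,x)\big)w(y)\,dy,\qquad Bw:=xw+\cK w .
\]
Let $w\in\cD$ and
\[
u(x,y):=(\partial_x+\partial_y)\big(w(x)w(y)\big)=w'(x)w(y)+w(x)w'(y).
\]
Then $u\in H^2(\Omega)$, and \eqref{factor} gives
$\cH u=-(Aw)(x)\,w(y)-w(x)\,(Aw)(y)$. Hence
$2\langle\cK w,Aw\rangle=-\iint K\,\cH u$.

We integrate by parts twice. The mixed derivative gives no boundary term, because
$K=0$ on the vertical sides of $\Omega$ and $K_x=0$ on the horizontal ones. For the
other two derivatives, we use $K|_{\partial\Omega}=0$ and
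$u(z,s)=u(s,z)=w'(z)w(s)$ for $z\in\{0,L\}$. With $p_z(s):=K_x(z,s)+K_y(s,z)$, the
result is
\begin{equation}\label{green}
2\langle\cK w,Aw\rangle=-\iint u\,\cH K-w'(0)\langle p_0,w\rangle+w'(L)\langle p_L,w\rangle .
\end{equation}
Since $\|u\|_{L^2(\Omega)}\le2\|w\|\,\|w'\|\le\|w\|_{H^1}^2$, it follows from
\eqref{kernel} that
\begin{equation}\label{error}
-\iint u\,\cH K\le-\iint uF+\tfrac12\|w\|_{H^1}^2 .
\end{equation}
Extend $w$ by zero to an element of $H^1(\RR)$, and let $\widehat w$ be its unitary
Fourier transform. One more integration by parts, the second identity in
\eqref{F}, and the inequality $(1+\xi^2)^{-1}\ge1-\xi^2$ give
\begin{equation}\label{planch}
\begin{aligned}
-\iint uF&=-\iint e^{-|x-y|}w(x)w(y)\,dx\,dy\\
&=-\int_\RR\frac{2\,|\widehat w(\xi)|^2}{1+\xi^2}\,d\xi\;\le\;-2\|w\|^2+2\|w'\|^2 .
\end{aligned}
\end{equation}
Combining \eqref{kato} with \eqref{green}--\eqref{planch}, we obtain
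\[
2\langle Bw,Aw\rangle\le-\tfrac12\|w\|_{H^1}^2+Lw'(L)^2
-w'(0)\langle p_0,w\rangle+w'(L)\langle p_L,w\rangle .
\]
As $|w'(z)\langle p_z,w\rangle|\le\frac18\|w\|^2+2\|p_z\|^2w'(z)^2$, inequality
\eqref{Bineq} holds with $c:=L+2\|p_0\|^2+2\|p_L\|^2$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

With $B$ and $c$ given by Theorem~\ref{mult}, set
\begin{equation}\label{eps}
\varepsilon:=\frac1{c+2\|B\|},\qquad \Pi:=(I+\varepsilon B)^{1/2},\qquad
P:=2I+\varepsilon B .
\end{equation}
Since $B$ is self-adjoint and $\varepsilon\|B\|\le\frac12$, the operator $\Pi$ is
well defined, bounded and boundedly invertible. Moreover,
$V(w)=\|w\|^2+\|\Pi w\|^2=\langle Pw,w\rangle$ satisfies \eqref{sandwich} with
$\underline\alpha=\frac32$ and $\bar\alpha=\frac52$.

Consider a classical solution of \eqref{lin} with a source $h$ in place of $d_1$.
Then $\dot V=2\langle Pw,Aw+h\rangle$. Using \eqref{energy}, \eqref{Bineq} and
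$\varepsilon c\le1$, we get
\begin{align}
\dot V&\le2\big(d_2^2-w_x(t,0)^2\big)-\tfrac\varepsilon4\|w\|_{H^1}^2
+\big(w_x(t,0)^2+d_2^2\big)+2\langle Pw,h\rangle\notag\\
&\le-\tfrac\varepsilon4\|w\|_{H^1}^2+3|d_2|^2+2\langle Pw,h\rangle .\label{master}
\end{align}
After integration over a time interval, both sides of \eqref{master} are
continuous functions of $(w,h,d_2)\in X_T\times L^1(0,T;L^2(0,L))\times L^2(0,T)$.
By \eqref{wp} and density, the integrated form of \eqref{master} holds for all mild
solutions. It remains to bound $2\langle Pw,h\rangle$. The bounds below only
require $w(t,\cdot)\in H^1_0(0,L)$, so they apply at every time to classical
solutions and at almost every time to mild ones.

\subsection*{Proof of item (a)}
Here $h=d_1$. Since $\|P\|\le\frac52$,
\begin{equation}\label{d1}
2\langle Pw,d_1\rangle\le5\|w\|\,\|d_1\|
\le\tfrac\varepsilon{16}\|w\|^2+\tfrac{100}\varepsilon\|d_1\|^2 .
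\end{equation}
Inserting this in \eqref{master} gives, in particular,
\begin{equation}\label{final}
\dot V\le-\tfrac\varepsilon8\|w\|_{H^1}^2+\tfrac{100}\varepsilon\|d_1\|^2+3|d_2|^2 .
\end{equation}
This proves \eqref{iss} with $\alpha=\varepsilon/8$, $\sigma_1=100/\varepsilon$ and
$\sigma_2=3$.\qed

\subsection*{Proof of item (b)}
Here $h=d_1-ww_x$. For $w\in H^1_0(0,L)$ we have $\langle w,ww'\rangle=0$ and
$\|w\|_\infty^2\le2\|w\|\,\|w'\|\le\|w\|_{H^1}^2$. Therefore
\[
2|\langle Pw,ww'\rangle|=2\varepsilon|\langle Bw,ww'\rangle|
\le\|w\|\,\|w\|_\infty\|w'\|\le\|w\|\,\|w\|_{H^1}^2 .
\]
If $\|w\|\le\varepsilon/16$, this bound together with \eqref{master} and \eqref{d1}
yields \eqref{final} again. Item (b) follows with the same constants and
$\delta=\varepsilon/48$.\qed

\subsection*{Proof of Corollary~\ref{cor}}
The source $h$ now also contains $aw+bw_x$, and
\[
2|\langle Pw,aw+bw'\rangle|\le5\big(\|a\|_\infty+\|b\|_\infty\big)\|w\|_{H^1}^2 .
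\]
If $\|a\|_\infty+\|b\|_\infty\le\varepsilon/80$, then \eqref{final} holds in both
cases with $\varepsilon/16$ in place of $\varepsilon/8$.\qed

\begin{remark}
The constants can be followed as $L$ approaches $\cN$. Let $L\notin\cN$ range over
a compact interval of $(0,\infty)$, and put $\rho:=\operatorname{dist}(L,\cN)$. The
functions $\widetilde F(L\,\cdot,L\,\cdot)$ have fixed periods and lie in a compact
subset of $L^2$ of a period cell, so one value of $N$ in \eqref{K} serves for all
these $L$. The denominators in \eqref{K} have modulus at least $\rho/L$. Hence
$\|K\|_{C^1}\le C\rho^{-1}$ and $\varepsilon\ge\rho^2/C$, with $C$ depending only
on the interval. For \eqref{lin} without disturbances, \eqref{final} gives
$E(w(t))\le\frac53e^{-\varepsilon t/20}E(w_0)$. This recovers the decay rate of
order $\rho^2$ that Niu and Xiang \cite{nx} obtained and showed to be sharp.
\end{remark}

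\section{Conclusion}\label{sec:con}

We have reproved the ISS Lyapunov theorem of \cite{bma} for all noncritical
lengths, in both the linear and the nonlinear case, with the multiplier $xw$ and a
correction of finite rank. Two features keep the proof short. First, the boundary
terms in \eqref{green} are absorbed by the energy or counted as input, so the
kernel needs only Dirichlet conditions, and $\Pi$ is invertible simply because it
is close to the identity. Second, the functional dissipates the $H^1$ norm, so an
approximate kernel is enough and the nonlinearity is handled in one line.

The regulation results of \cite[Section 5]{bma} use $V$ only through the properties
stated in Theorem~\ref{main} and Corollary~\ref{cor}, so the present functional can
be used there. The observer with prescribed convergence rate of
\cite[Section 3]{bma} is a separate result, which our argument neither needs nor
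provides.

\end{document}
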